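\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title{Weighted Sums of Random Matrices and an $ADE$ Classification for the Potts Model on Random Planar Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the disc partition function of the $q$-state Potts model on random planar maps with a separate polynomial potential for each colour and arbitrary, possibly matrix-valued, weights for the colours on the boundary. Suppose that faces of colour $i$ have degree at most $d_i+1\geq3$, and set $\chi=2-\sum_i(1-1/d_i)$. When $\chi>0$, we prove that the planar resolvent of every noncommutative polynomial in the $q$ matrices is algebraic, jointly in the boundary fugacity and the couplings. When $\chi\leq0$, we prove that the resolvent of $X_1+\dots+X_p$ is already transcendental, for every $1\leq p\leq q$. The dichotomy comes from a birational action of the Weyl group of a star-shaped graph. In particular, the $3$-state model on triangulations is algebraic in any boundary magnetic field, whereas on quadrangulations it is transcendental even for a monochromatic boundary.
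\end{abstract}

\section{Overview}

Planar maps whose faces carry Potts spins are a lattice model of two-dimensional gravity coupled to matter. In Kazakov's formulation \cite{Kaz}, the $q$ colours are hermitian matrices $X_1,\dots,X_q$, and a boundary condition on the disc is a function of these matrices. Atkin, Niedner and Wheater \cite{ANW} used a saddle point argument to find the spectral density of $X_1+\dots+X_p$, which describes a boundary on which $p$ colours are allowed. Their formula requires that all colours have the same potential and that the allowed colours have the same weight.

Here we remove both restrictions and decide when the answer is algebraic. Colour $i$ has its own potential, of degree $d_i+1\geq3$, and its boundary weight $a_i$ is a square matrix of any size. Scalar weights describe a boundary magnetic field. Matrix weights also describe interactions along the boundary, periodic colour patterns, and the resolvent of any noncommutative polynomial in the $X_i$. With
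\begin{equation}\label{chi}
\chi=2-\sum_{i=1}^q\Big(1-\frac1{d_i}\Big),
\end{equation}
our results are as follows.
\begin{enumerate}
\item For all $q$, all potentials and all weights, the disc partition function is determined by an explicit closed system of equations for functions of one variable.
\item If $\chi>0$, it is an algebraic function of the weights and the couplings.
\item If $\chi\leq0$, none of the resolvents of $X_1+\dots+X_p$, $1\leq p\leq q$, is algebraic.
\end{enumerate}
The inequality $\chi>0$ says that the star with $q$ arms of $d_1-1,\dots,d_q-1$ vertices is a Dynkin diagram of type $A$, $D$ or $E$. It holds exactly when $q\leq2$, or when $q=3$ and $(d_1,d_2,d_3)$ is a permutation of $(2,2,d)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.

The monochromatic boundary on triangulations was solved by Daul \cite{Daul}, Zinn-Justin \cite{ZJ}, and Eynard and Bonnet \cite{EB}. Bernardi and Bousquet-M\'elou \cite{BBM} proved algebraicity for $q=2+2\cos(j\pi/m)\neq0,4$ on triangulations and on unrestricted planar maps; see also \cite{BBG,BMN}. Kulanthaivelu and Wheater \cite{KW} extended \cite{ANW} by finding the pairs $(q,p)$, not necessarily integers, with finite-sheeted resolvents, again for equal weights. More recently, Kulanthaivelu \cite{Kul} rederived the $3$-state curves of \cite{ANW} by elimination from the loop equations, and found an algebraic equation for the monochromatic boundary with unequal cubic potentials. More boundary conditions are understood for $q=2$: a magnetic field \cite{COT,AZ}, a prescribed number of colour changes \cite{EO,BEL}, and the alternating boundary, whose algebraicity is due to Bouttier and Carrance \cite{BC} and to Baillard, Carrance and Eynard \cite{BCE}. To our knowledge, the second result above is new for general polynomials even when $q=2$, and for general scalar weights when $q=3$.

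The problem can also be phrased in free probability. The law of a sum of free variables is found by adding R-transforms \cite{VDN}, and a self-adjoint polynomial in free variables with algebraic resolvents again has an algebraic resolvent \cite{And}. The Potts matrices are not free. They become independent after conditioning on an auxiliary matrix $Y$, a situation related to freeness with amalgamation in \cite{BGH}. Our results say that an addition formula survives for every $\chi$, while algebraicity survives exactly when $\chi>0$.

Several ingredients of the proofs have precedents. The loop equation we use is modelled on Eynard's for the two-matrix model \cite{Eyn}. Weyl groups permute the sheets of resolvents in Kostov's $ADE$ models \cite{Kos}, and in the Chern--Simons matrix models studied by Borot and Eynard \cite{BE}, where the quantity \eqref{chi} also decides whether the group is finite. Our use of symmetric functions of an orbit is a form of Tutte's method of invariants \cite{BBM}. The new point is that the group also acts on the boundary data, by a matrix version of the birational transformations of Okamoto \cite{Oka} and of Noumi and Yamada \cite{NY}.

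Section \ref{sec:model} defines the model and its boundary conditions. Section \ref{sec:planar} states and proves the three results, as Propositions \ref{prop:system}, \ref{prop:alg} and \ref{prop:trans}. Section \ref{sec:cases} specialises them to two, three and four colours, and Section \ref{sec:disc} describes what remains open. Two auxiliary lemmas are proved in the appendices.

\section{Definition of the model}\label{sec:model}

Fix integers $q\geq1$ and $d_1,\dots,d_q\geq2$, and potentials $U_i$ with
\[
U_i'(x)=\sum_{m=1}^{d_i}t_{i,m}x^m,\qquad t_{i,1}=\frac1{c_i},\qquad c_i>0,\qquad \sigma^{-2}:=1-\sum_ic_i>0 .
\]
We write $c=(c_i)$ and $t=(t_{i,m})_{m\geq2}$. The model is the formal measure on $N\times N$ hermitian matrices proportional to
\begin{equation}\label{measure}
\exp\Big(-N\tr\Big[\tfrac12Y^2+\sum_{i=1}^q\big(U_i(X_i)-X_iY\big)\Big]\Big)\,\D Y\prod_{i=1}^q\D X_i .
\end{equation}
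Integrating out $Y$ gives the Potts measure, which is that of \cite{ANW} when the $U_i$ coincide.

For a word $w$ in $X_1,\dots,X_q,Y$, let $\tau[w]$ be the planar part of the expansion of $\langle N^{-1}\tr w\rangle$ in powers of $t$. If $w$ does not contain $Y$, this series counts rooted planar maps with coloured inner faces and boundary word $w$. A face of colour $i$ and degree $m+1$ has weight $-t_{i,m}$, and an edge whose sides have colours $i,j$ has weight $c_i\delta_{ij}+\sigma^2c_ic_j$.

We use the following standard facts \cite{GMS}. The linear functional $\tau$ is cyclic, $\tau[1]=1$, and the loop equations hold for every word $w$:
\begin{align}
\tau\big[(U_i'(X_i)-Y)\,w\big]&=\sum_{w=w_1X_iw_2}\tau[w_1]\,\tau[w_2],\label{loopX}\\
\tau\Big[\Big(Y-\sum_iX_i\Big)w\Big]&=\sum_{w=w_1Yw_2}\tau[w_1]\,\tau[w_2].\label{loopY}
\end{align}
Moreover, there is $\rho>2\sigma$ such that all the series converge in a common complex neighbourhood of $t=0$, with
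\begin{equation}\label{bound}
|\tau[w]|\leq\rho^{|w|}.
\end{equation}
This bound follows because there are at most $12^e$ rooted planar maps with $e$ edges. It is therefore locally uniform in $c$.

A \emph{boundary condition} is a tuple $a=(a_1,\dots,a_q)$ of complex $n\times n$ matrices, for any $n\geq1$. Its disc partition function is
\begin{equation}\label{disc}
\G(a)=\tau\big[(1-S)^{-1}\big]=\sum_{k\geq0}\ \sum_{i_1,\dots,i_k}a_{i_1}\cdots a_{i_k}\,\tau[X_{i_1}\cdots X_{i_k}],\qquad S=\sum_ia_i\otimes X_i ,
\end{equation}
where $\tau$ acts entrywise. It is analytic in $(c,t,a)$ for small $t$ and $a$. For a noncommutative polynomial $P$ we write $W_P(z)=\tau[(z-P)^{-1}]$. For a nonempty set $I$ of colours we put $X_I=\sum_{i\in I}X_i$ and $W_I=W_{X_I}$, so that the function $W_{(p)}$ of \cite{ANW} is $W_{\{1,\dots,p\}}$.

We end this section with the usual linearisation trick, which shows that \eqref{disc} contains every $W_P$.

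\begin{lem}\label{lem:lin}
Let $P$ be a nonzero polynomial in $X_1,\dots,X_q$ without constant term. There are matrices $a_i(s)$, affine in $s$ and with $a_i(0)$ as small as we wish, such that $\tau[(1-sP)^{-1}]$ is an entry of $\G(a(s))$.
\end{lem}

\begin{proof}
Index rows and columns by the words $w$ of length less than $\deg P$, and fix a small $\eta>0$. Let the $(w,wX_i)$ entry of $a_i$ be $\eta$ whenever $wX_i$ is an index. Let its $(w,\emptyset)$ entry be $s\eta^{-|w|}$ times the coefficient of $wX_i$ in $P$, and let all other entries vanish. The $(\emptyset,\emptyset)$ entry of $(1-S)^{-1}$ is a sum over closed walks from $\emptyset$. The walks that return only once contribute $sP$, so the sum is $(1-sP)^{-1}$.
\end{proof}

\section{Planar limit}\label{sec:planar}

Subsection \ref{sub:loop} derives the closed system. Subsections \ref{sub:alg} and \ref{sub:trans} analyse it for $\chi>0$ and $\chi\leq0$, respectively.

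Fix $r>\rho$. Let $\B$ be the Banach algebra of Laurent series $f=\sum_kf_ku^k$ with $\sum_k|f_k|r^k<\infty$. We write $[f]_+\in\B_+$ for the part with $k\geq0$ and $[f]_-\in\B_-$ for the part with $k<0$. Contour integrals are anticlockwise and include the factor $1/2\pi\mathrm{i}$; those in $u$ run over $|u|=r$. Scalars are identified with multiples of the identity matrix. Define
\[
W(u)=\tau\big[(u-Y)^{-1}\big],\qquad H(u)=\tau\big[(1-S)^{-1}(u-Y)^{-1}\big],\qquad y_i(x)=U_i'(x)-W_{X_i}(x).
\]
Fix $r'>2r+2$. For small $t$, the bound \eqref{bound} gives
\begin{equation}\label{rouche}
|y_i(x)-u-x/c_i|<|x|/c_i\qquad\text{for }|x|=r',\ |u|\leq2r .
\end{equation}
Hence the function
\begin{equation}\label{defR}
R_i(u)=\oint_{|x|=r'}\frac{x\,y_i'(x)}{y_i(x)-u}\,\D x
\end{equation}
is holomorphic for $|u|<2r$. It plays the role of the R-transform of $X_i$. We also abbreviate
\[
\alpha=u-2W-\sum_iR_i,\qquad A_i=a_i(1-Ha_i)^{-1}.
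\]
At $t=0$ the model is Gaussian. There $R_i=c_iu$, the function $W$ is the semicircle resolvent $W^0$ of variance $\sigma^2$, and $\alpha$ is $\alpha^0=\sigma^{-2}\sqrt{u^2-4\sigma^2}$. By \eqref{bound}, the functions $W$, $R_i$ and $H$ depend continuously on $(t,a)$ in the norm of $\B$.

\subsection{Loop equations}\label{sub:loop}

We first state the addition formula and its equal-weight case. Both follow from Lemma \ref{lem:roots}, which we prove next.

\begin{prop}\label{prop:system}
For all sufficiently small $t$ and $a$, we have $\G(a)=\oint H\,\D u$, where
\begin{align}
\Big[W\Big(u-W-\sum_iR_i\Big)\Big]_-&=0,\label{sysW}\\
U_i'(T_i)\,1&=u, & T_if&:=[(W+R_i)f]_+\quad(f\in\B_+),\label{sysR}\\
[\Phi H]_-&=W, & \Phi&:=1-\sum_i[R_iA_i]_+ .\label{sysH}
\end{align}
The triple $(W,(R_i),H)$ is the only solution of this system in a fixed neighbourhood of $(W^0,(c_iu),W^0)$ in $(u^{-1}+u^{-1}\B_-)\times\B_+^q\times M_n(\B_-)$. The linearisation of the system at this solution is invertible.
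\end{prop}

\begin{cor}\label{cor:equal}
Let $g_I=W+\sum_{i\in I}R_i$. Then for all $k\geq0$,
\begin{equation}\label{moments}
\tau[X_I^k]=\frac1{k+1}\oint g_I(u)^{k+1}\,\D u .
\end{equation}
\end{cor}

\begin{rem}
By \eqref{sysW}, $W$ solves a quadratic equation with coefficients holomorphic in the disc, whose other root is $W^*=u-W-\sum_iR_i=W+\alpha$. If the potentials coincide and $|I|=p$, then
\[
g_I=\frac pq\,(u-W^*)+\frac{q-p}q\,W .
\]
This is the function whose inverse gives the spectral density in \cite[Proposition 3.1]{ANW}, and \eqref{moments} is the moment form of that statement. If $W$ is replaced by $1/u$, then \eqref{moments} becomes Voiculescu's addition formula, written by Lagrange inversion.
\end{rem}

For the lemma, assume $t_{i,d_i}\neq0$ and put $\beta_i=t_{i,d_i-1}/t_{i,d_i}$. Define
\begin{align*}
L_i(u)&=\tau\big[X_i(1-S)^{-1}(u-Y)^{-1}\big],\\
E_i(x,u)&=U_i'(x)-u-\tau\Big[\frac{U_i'(x)-U_i'(X_i)}{x-X_i}\,\frac1{u-Y}\Big].
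\end{align*}
Thus $E_i$ is a polynomial of degree $d_i$ in $x$. Its coefficients are holomorphic for $|u|>\rho$ and meromorphic at infinity.

\begin{lem}\label{lem:roots}
For $|u|<2r$, the equation $y_i(x)=u$ has exactly $d_i-1$ solutions $x_{i2},\dots,x_{id_i}$ in $|x|>r'$, counted with multiplicity. The coefficients of
\[
D_i(x,u)=t_{i,d_i}\prod_{j=2}^{d_i}(x-x_{ij})
\]
are holomorphic for $|u|<2r$. The function $B_i=(L_i-R_iH)(1-a_iH)^{-1}$ extends holomorphically from $|u|=r$ to the same disc. Near $|u|=r$,
\begin{equation}\label{factor}
E_i(x,u)=(x-x_{i1})\,D_i(x,u),\qquad x_{i1}:=W+R_i .
\end{equation}
\end{lem}

\begin{proof}
We drop the index $i$, except on $a_i$. By \eqref{rouche}, the function $y-u$ has winding number $1$ on $|x|=r'$. At infinity it equals $t_dx^d(1+\beta/x+O(x^{-2}))$. The argument principle gives the number of solutions and shows that their power sums are holomorphic in $u$. It also gives $\sum_{j\geq2}x_j=-\beta-R$, so that
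\begin{equation}\label{Dtop}
D=t_d\big(x^{d-1}+(R+\beta)x^{d-2}+\cdots\big).
\end{equation}

Write $G=(1-S)^{-1}$ and put
\begin{gather*}
K=\tau\big[(x-X)^{-1}G\big],\qquad M=\tau\big[(x-X)^{-1}G(u-Y)^{-1}\big],\\
\Pi=\tau\Big[\frac{U'(x)-U'(X)}{x-X}\,G\,\frac1{u-Y}\Big]=t_d\big(Hx^{d-1}+(L+\beta H)x^{d-2}+\cdots\big).
\end{gather*}
Apply \eqref{loopX} to the entries of $(x-X)^{-1}G(u-Y)^{-1}$. By cyclicity, the left side is $U'(x)M-\Pi-uM+K$. On the right side, the letters $X$ in $(x-X)^{-1}$ contribute $W_X(x)M$, and those in $G$ contribute $Ka_iH$. Therefore
\begin{equation}\label{master}
(y(x)-u)\,M=\Pi-K(1-a_iH).
\end{equation}

The polynomial $(\Pi-HD)(1-a_iH)^{-1}$ has degree at most $d-2$ in $x$, and its coefficient of $x^{d-2}$ is $t_dB$. By \eqref{master}, it differs from $K$ by $D$ times a function holomorphic in $|x|>r'$. Divide by $D$ and sum the residues at the zeros of $D$. Since $K/D=O(x^{-2})$, we obtain
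\[
B(u)=-\oint_{|x|=r'}\frac{K(x)}{D(x,u)}\,\D x ,
\]
which is holomorphic for $|u|<2r$.

At $a=0$, equation \eqref{master} reads $E=(y-u)(1-M)$. Hence $D$ divides $E$. Comparing $E=t_d(x^d+(\beta-W)x^{d-1}+\cdots)$ with \eqref{Dtop} gives \eqref{factor}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:system} and Corollary \ref{cor:equal}]
The identity $\G=\oint H\,\D u$ is immediate. By continuity, it suffices to prove the other identities when all $t_{i,d_i}\neq0$.

Equation \eqref{loopY} applied to $(u-Y)^{-1}$ gives $W^2=uW-1-\sum_iL_i|_{a=0}$. Thus $W(u-W-\sum_iR_i)=1+\sum_iB_i|_{a=0}$, which proves \eqref{sysW}.

Applying $[\,\cdot\,]_+$ to \eqref{factor} gives $U_i'(x)-u=(x-T_i)D_i$, an identity between polynomials in $x$ with coefficients in $\B_+$. The linear map $x^kf\mapsto T_i^kf$ annihilates the right side. This proves \eqref{sysR}.

From $SG=G-1$ we have $\sum_ia_iL_i=H-W$. Substituting $L_i=R_iH+B_i(1-a_iH)$ gives
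\begin{equation}\label{PhiH}
\Big(1-\sum_ia_i(R_i-B_ia_i)\Big)H=W+\sum_ia_iB_i .
\end{equation}
The entries of $L_i(1-a_iH)^{-1}$ lie in $\B_-$, so $B_i=-[R_iH(1-a_iH)^{-1}]_+$. Since $1+H(1-a_iH)^{-1}a_i=(1-Ha_i)^{-1}$, the factor multiplying $H$ in \eqref{PhiH} is $\Phi$. This proves \eqref{sysH}.

The system is analytic in the unknowns and in $(t,a)$, with values in $\B_-\times\B_+^q\times M_n(\B_-)$. At $t=0$, $a=0$, its linearisation is
\[
(\dot W,\dot R_i,\dot H)\longmapsto\Big(\alpha^0\dot W-\Big[W^0\sum_i\dot R_i\Big]_-,\ \dot R_i/c_i,\ \dot H-\dot W\Big).
\]
This map is triangular. It is invertible because $\alpha^0/u$ is a unit of $\C+\B_-$. The implicit function theorem gives local uniqueness, and invertibility persists for small $(t,a)$.

For the corollary, take $n=1$, with $a_i=s$ for $i\in I$ and $a_i=0$ otherwise. Then \eqref{PhiH} rearranges to
\[
(1-sH)\Big(1-s\sum_{i\in I}R_i+s^2\sum_{i\in I}B_i\Big)=1-sg_I .
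\]
For small $s$, take logarithms and integrate. The second factor lies in $\B_+$ and contributes nothing, so $s\G=-\oint\log(1-sg_I)\,\D u$. The coefficient of $s^{k+1}$ is \eqref{moments}.
\end{proof}

\subsection{Algebraic solution for $\chi>0$}\label{sub:alg}

\begin{prop}\label{prop:alg}
Suppose $\chi>0$. For every $n$, each entry of $\G(a)$ is algebraic over the field of rational functions, with rational coefficients, of $c$, $t$ and the entries of $a_1,\dots,a_q$.
\end{prop}

\begin{cor}\label{cor:poly}
Suppose $\chi>0$. For every noncommutative polynomial $P$ in $X_1,\dots,X_q$, the resolvent $W_P(z)$ is algebraic over $\C(c,t,z)$. It remains algebraic when couplings are identified with one another or given small numerical values.
\end{cor}

We first show that $H$ is algebraic in the auxiliary variable $u$, by placing its conjugates in one orbit of a finite group. The invertible linearisation then transfers algebraicity to the parameters.

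Let $\Gamma$ be the Coxeter group with generators $s_0$ and $s_{ij}$, where $1\leq i\leq q$ and $1\leq j<d_i$. Its graph is the star formed by the $q$ paths $s_0,s_{i1},\dots,s_{i,d_i-1}$. Thus the generators are involutions, adjacent generators satisfy $ss's=s'ss'$, and all other pairs commute. By the classification of finite Coxeter groups \cite{Hum}, $\Gamma$ is finite exactly when $\chi>0$.

\begin{lem}\label{lem:weyl}
Regard $W$, the $x_{ij}$ and the entries of $H$ and $\Phi$ as independent variables, and put $\alpha=u+(q-2)W-\sum_ix_{i1}$ and $A_i=a_i(1-Ha_i)^{-1}$. The following rational maps, which fix all variables not shown, satisfy the relations of $\Gamma$:
\begin{align*}
s_0&:\quad W\mapsto W+\alpha,\qquad x_{i1}\mapsto x_{i1}+\alpha\ \text{ for all }i,\qquad H\mapsto H+\alpha\Phi^{-1};\\
s_{i1}&:\quad x_{i1}\leftrightarrow x_{i2},\qquad\Phi\mapsto\Phi+(x_{i1}-x_{i2})A_i;\\
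s_{ij}&:\quad x_{ij}\leftrightarrow x_{i,j+1}\qquad(j\geq2).
\end{align*}
\end{lem}

\begin{proof}
Put $\Psi=\Phi+\sum_ix_{i1}A_i$. In the variables $(W,x,H,\Psi)$, every $s_{ij}$ only transposes two of the $x$'s. This gives the relations that do not involve $s_0$. The map $s_0$ sends $\alpha$ to $-\alpha$, so it is an involution, and it clearly commutes with $s_{ij}$ for $j\geq2$.

It remains to compare $s_0s_{i1}s_0$ with $s_{i1}s_0s_{i1}$. Both are rational in the entries of $a_i$, so we may assume that $a_i$ is invertible. Put $\delta=x_{i1}-x_{i2}$, $J=a_i^{-1}-H=A_i^{-1}$ and $m=\Phi J$. Then
\begin{align*}
s_0&:(\alpha,\delta,m,J,\Phi)\mapsto\Big(-\alpha,\ \alpha+\delta,\ m-\alpha,\ J\,\frac{m-\alpha}m,\ \Phi\Big),\\
s_{i1}&:(\alpha,\delta,m,J,\Phi)\mapsto\Big(\alpha+\delta,\ -\delta,\ m+\delta,\ J,\ \frac{m+\delta}m\,\Phi\Big).
\end{align*}
The fractions are functions of the single matrix $m$, so they commute with one another. Both triple products therefore give
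\[
J\mapsto J\,\frac{m-\alpha}{m+\delta},\qquad\Phi\mapsto\frac{m+\delta}{m-\alpha}\,\Phi .
\]
Both also add $\alpha+\delta$ to $W$, to $x_{i2}$ and to $x_{l1}$ for $l\neq i$, and fix the other $x$'s.
\end{proof}

For the actual functions we have $x_{i1}=W+R_i$, so the two definitions of $\alpha$ agree.

\begin{lem}\label{lem:algu}
Suppose $\chi>0$, and fix a small $t$ with all $t_{i,d_i}\neq0$. For all sufficiently small $a$, the functions $W$ and $x_{ij}$ and the entries of $H$ and $\Phi$ are algebraic over $\C(u)$.
\end{lem}

\begin{proof}
Choose a point $u_0$ with $|u_0|=r$ near which all $x_{ij}$ are holomorphic, and let $\xi=(W,x,H,\Phi)$ be the tuple of germs at $u_0$. At $a=0$, all generators preserve the equalities $\Phi=1$ and $1-Ha_i=1$. By continuity, for small $a$ every word of length at most $|\Gamma|$ can be applied to $\xi$ letter by letter, with all inverses existing at $u_0$. By Lemma \ref{lem:weyl}, the result depends only on the element of $\Gamma$ that the word represents. The results thus form a finite set $\mathcal O$, which is stable under the generators.

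Let $\Omega$ be an algebraic closure of the field of meromorphic germs at $u_0$. It contains the field $\mathbb K_0$ of functions meromorphic near $\{|u|\leq r\}$ and the field $\mathbb K_\infty$ of functions meromorphic near $\{|u|\geq r\}\cup\{\infty\}$. Their intersection is $\C(u)$.

Let $\theta$ be an automorphism of $\Omega$ over $\mathbb K_0$. It fixes $R_i$ and $\Phi$, and by \eqref{PhiH} it fixes $\Phi H-W$. It permutes the roots $x_{i2},\dots,x_{id_i}$ of $D_i$. By \eqref{sysW}, it sends $W$ to $W$ or to $W+\alpha$. In the first case it fixes $x_{i1}$ and $H$. In the second it sends them to $x_{i1}+\alpha$ and $H+\alpha\Phi^{-1}$. In both cases $\theta\xi\in\mathcal O$.

Now let $\theta$ be an automorphism over $\mathbb K_\infty$. It fixes $W$ and $H$, and also
\[
\Psi=1+\sum_i[R_iA_i]_-+W\sum_iA_i .
\]
It permutes the roots $x_{i1},\dots,x_{id_i}$ of $E_i$. Again $\theta\xi\in\mathcal O$.

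In either situation $\theta$ commutes with the generators, since these are defined over $\C(u)$. Hence $\theta$ permutes $\mathcal O$. For any coordinate $\ell$, the polynomial $\prod_{\xi'\in\mathcal O}(T-\ell(\xi'))$ therefore has coefficients in $\mathbb K_0\cap\mathbb K_\infty=\C(u)$, and $\ell(\xi)$ is one of its roots.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alg} and Corollary \ref{cor:poly}]
Fix numerical values of $(c,t,a)$ to which Proposition \ref{prop:system} and Lemma \ref{lem:algu} apply, and let $\mathbb F\subset\C$ be the field they generate. Let $\partial$ be any derivation of the field $\C$ that vanishes on $\mathbb F$. By Lemma \ref{lem:der}, $\partial$ extends, with $\partial u=0$, to algebraic functions holomorphic near $|u|=r$. It satisfies $\partial[f]_\pm=[\partial f]_\pm$ whenever $f$ and $[f]_+$ are algebraic.

This condition holds for each projection in the system. In \eqref{sysW} and \eqref{sysH}, the projected functions are $W(u-W-\sum_iR_i)$, $\sum_iR_iA_i$ and $\Phi H$. They and their projections are algebraic by Lemma \ref{lem:algu}. In \eqref{sysR}, evaluate $U_i'(T_i)1$ by Horner's rule. The intermediate values are then the coefficients of $D_i$, which are algebraic too.

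Applying $\partial$ to the system shows that $(\partial W,(\partial R_i),\partial H)$ lies in $u^{-1}\B_-\times\B_+^q\times M_n(\B_-)$ and solves the linearised equations. By Proposition \ref{prop:system}, it vanishes. The coefficient of $u^{-1}$ in $\partial H$ is $\partial\G(a)$, so $\partial\G(a)=0$. A number transcendental over $\mathbb F$ belongs to a transcendence basis, so some such derivation does not annihilate it. Hence every entry $\G_{kl}(a)$ is algebraic over $\mathbb F$.

Now let $(c,t,a)$ vary over real values. For almost every $(c,t)$ with $t$ small, and for all $a$ in a neighbourhood of $0$ depending on $(c,t)$, we have found a nonzero polynomial $F$ over $\Q$ with $F(c,t,a,\G_{kl})=0$ at that point. There are only countably many such polynomials. By Fubini's theorem, one of the analytic functions $F(c,t,a,\G_{kl})$ vanishes on a set of positive measure, and hence identically. This proves the proposition.

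A holomorphic algebraic function remains algebraic on an affine hyperplane: divide its equation by the largest possible power of the equation of the hyperplane, and then restrict. By induction the same holds on affine subspaces. The corollary follows from Lemma \ref{lem:lin}, after absorbing the constant term of $P$ into $z$.
\end{proof}

\subsection{Transcendence for $\chi\leq0$}\label{sub:trans}

\begin{prop}\label{prop:trans}
Suppose $\chi\leq0$. Fix potentials such that each $U_i'$ has degree exactly $d_i$ and simple zeros, and replace $t_{i,m}$ by $\varepsilon^{m-1}t_{i,m}$. For all sufficiently small $\varepsilon\neq0$ and every nonempty set $I$ of colours, $W_I(z)$ is transcendental over $\C(z)$.
\end{prop}

\begin{rem}\label{rem:generic}
The hypothesis holds for generic potentials, and for $U_i'=x/c_i+t_{i,d_i}x^{d_i}$ with $t_{i,d_i}\neq0$. Since algebraicity survives specialisation, $W_I$ is also transcendental as a series in $z^{-1}$ and the couplings.

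At the same values of $\varepsilon$, the resolvent of $\sum_ia_iX_i$ is transcendental for all $a\in\C^q$ outside a countable union of proper algebraic subsets. Indeed, its moments are polynomials in $a$, so the existence of an equation of given degree is a Zariski closed condition on $a$. This condition fails at $a=(1,0,\dots,0)$.
\end{rem}

We shall see that $g_I$ has infinitely many sheets. This alone does not suffice, because $W_I$ records only the difference between two branches of the inverse of $g_I$. Lemma \ref{lem:shear} turns algebraicity of $W_I$ into a relation between branches of $g_I$, and Lemma \ref{lem:sheets} supplies a sequence of branches on which that relation must fail.

For the rest of this subsection we assume the hypotheses of Proposition \ref{prop:trans}. We take $r$ large, depending only on $c$ and $\rho$, and then $\varepsilon$ small. By \eqref{sysW}, the function
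\[
\alpha^2=\Big(u-\sum_iR_i\Big)^2-4W\Big(u-W-\sum_iR_i\Big)
\]
is holomorphic for $|u|\leq r$. It is close to $(\alpha^0)^2$, so it has exactly two zeros there, both simple. Continuation around either zero sends $W$ to $W+\alpha$ and $g_I$ to $g_I+\alpha$.

\begin{lem}\label{lem:shear}
If $W_I$ is algebraic, there are a nonconstant algebraic function $f$ and branches $g,\tilde g$ of $g_I$ such that, on some open set,
\begin{equation}\label{shear}
\tilde g\big(u-f(g(u))\big)=g(u).
\end{equation}
\end{lem}

\begin{proof}
The function $Q(u,z)=(z-g_I)(z-g_I-\alpha)$ is holomorphic for $|u|\leq r$. With $c_I=\sum_{i\in I}c_i$, its value at $t=0$ is
\[
(z-c_Iu)\big(z-(c_I+\sigma^{-2})u\big)+\sigma^{-2}.
\]
This quadratic in $u$ has roots $u_1(z),u_2(z)$, where $u_1\sim z/c_I$ is the inverse of $g_I$ near infinity. The polynomial $(u_1-u_2)^2$ has two simple zeros. Choose $r''>q\rho$ so large that these zeros lie in $|z|<r''$ and that $u_1$ maps the circle $|z|=r''$ to a curve in $|u|>\rho$ winding once around the origin. Then choose $r$ so large that both roots lie in $|u|<r$ whenever $|z|\leq r''$.

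By Rouch\'e's theorem, this picture persists for small $t$. For $|z|\leq r''$, the function $Q(\cdot,z)$ has two zeros $u_1,u_2$ in the disc. The functions $u_1+u_2$ and $(u_1-u_2)^2$ are holomorphic, and the latter has two simple zeros. Near $|z|=r''$, the root $u_1$ is holomorphic and $g_I(u_1(z))=z$.

Substituting $u=u_1(z)$ in \eqref{moments} and integrating by parts gives
\[
\tau[X_I^k]=-\oint_{|z|=r''}z^ku_1(z)\,\D z .
\]
So $W_I+u_1$ extends holomorphically to $|z|\leq r''$. Continuation around a zero of $(u_1-u_2)^2$ exchanges $u_1$ and $u_2$. Hence the nonconstant function $f=u_1-u_2$ is a difference of two branches of $W_I$, and is algebraic. Finally, $Q(u_2(z),z)=0$ says that $\tilde g(u_2(z))=z$ for a branch $\tilde g$ of $g_I$. This is \eqref{shear}.
\end{proof}

Let $\Sigma$ be a sector $\{|u|>r_1,\ |\arg u|<1\}$ with $r_1$ large. Let $\Lambda$ be the additive group of functions on $\Sigma$ generated by $u$, $W$ and all roots of $E_1,\dots,E_q$. Let $V$ be its complex span, which has finite dimension. The next lemma is proved in Appendix \ref{app:sheets}.

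\begin{lem}\label{lem:sheets}
\begin{enumerate}
\item[(i)] There is a finite set $Z$ such that the elements of $V$ continue analytically along all paths in $\C\setminus Z$, and continuation along closed paths preserves $\Lambda$. Each branch stays bounded as $u$ approaches any finite point along a ray. At infinity it has a convergent Puiseux expansion $\kappa u+o(u)$. The \emph{slope} $\kappa$ is an integer for branches of elements of $\Lambda$.
\item[(ii)] There are branches $g_k\in\Lambda$ of $g_I$, with slopes $\kappa_k$, such that $|\kappa_k|\to\infty$ and $g_k/\kappa_k$ converges to some $h\in V$.
\item[(iii)] For every rational $\gamma<0$, some branch of $h'h^\gamma$ is unbounded as $u$ approaches a finite point along a ray.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
Suppose that $W_I$ is algebraic, and consider \eqref{shear}. The functions $g$ and $\tilde u=u-f(g(u))$ are nonconstant. Any path in $\C\setminus Z$ can therefore be perturbed so that $g$ avoids the singularities of $f$ and $\tilde u$ avoids $Z$, and \eqref{shear} continues along the perturbed path. Thus, for each $k$ and a suitable branch of $f$,
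\begin{equation}\label{sheark}
\tilde g_k(\tilde u_k)=g_k(u),\qquad\tilde u_k=u-f(g_k(u)).
\end{equation}
This holds near every point of $\Sigma$ outside a discrete set, with some branch $\tilde g_k$ of $g_I$.

Pass to a subsequence on which the $\kappa_k$ are distinct and have the same sign. After enlarging $r_1$, we have $|g_k(u)/(\kappa_ku)-1|<1/2$ on $\Sigma$ for all large $k$. So $g_k(\Sigma)$ lies in a fixed sector near infinity, on which $f$ has finitely many branches. Passing to a further subsequence, we may assume that the same branch occurs for all $k$. Write it as
\[
f(z)=b+\phi z^\gamma(1+o(1)),\qquad\phi\neq0,\quad\gamma\in\Q\setminus\{0\},
\]
with $b=0$ if $\gamma>0$. We rule out each value of $\gamma$.

\emph{Case $\gamma=1$.} Fix a large $k$ and let $u\to+\infty$. Then $\tilde u_k\sim(1-\phi\kappa_k)u$, so $\tilde g_k$ has slope $\kappa_k/(1-\phi\kappa_k)$. These slopes are distinct integers that converge to $-1/\phi$, which is impossible.

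\emph{Case $\gamma>1$.} Again fix $k$ and let $u\to+\infty$. With $z=g_k(u)$, we have $\tilde u_k=-f(z)+z/\kappa_k+o(z)$, which tends to infinity in a direction independent of $k$. Let $F$ be the Puiseux series inverse to $-f$; it has leading exponent $1/\gamma$. Then \eqref{sheark} gives
\[
\tilde g_k(v)=F(v)-\kappa_k^{-1}F(v)F'(v)(1+o(1)).
\]
The coefficient of $v^{2/\gamma-1}$ in $\tilde g_k$ is therefore $C_0+C_1/\kappa_k$, where $C_0$ and $C_1\neq0$ do not depend on $k$. These coefficients lie in a finitely generated additive group, because $\Lambda$ is finitely generated. Hence the differences $1/\kappa_k-1/\kappa_l$ generate a finitely generated subgroup of $\Q$. Such a subgroup is discrete, which contradicts $|\kappa_k|\to\infty$.

\emph{Case $0<\gamma<1$.} Fix a small disc in $\Sigma$ on which $h^\gamma$ is injective, and let $k\to\infty$. On this disc, $|\kappa_k|^{-\gamma}\tilde u_k$ converges uniformly to a nonzero multiple of $h^\gamma$. Inverting this map in \eqref{sheark}, we find
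\[
\kappa_k^{-1}\,\tilde g_k(|\kappa_k|^\gamma v)\longrightarrow Cv^{1/\gamma},\qquad C\neq0,
\]
uniformly for $v$ in a small disc. The points $|\kappa_k|^\gamma v$ lie in a fixed sector near infinity. There the continuation of $V$ has a basis $e_j(u)\sim u^{\gamma_j}$, with distinct exponents $\gamma_j\leq1$. The rescaled functions $|\kappa_k|^{-\gamma\gamma_j}e_j(|\kappa_k|^\gamma v)$ converge to the linearly independent functions $v^{\gamma_j}$. Any limit of linear combinations of them is thus a linear combination of the $v^{\gamma_j}$. This contradicts $1/\gamma>1$.

\emph{Case $\gamma<0$.} Fix a small closed disc in $\Sigma$ whose translate by $-b$ avoids $Z$, and let $k\to\infty$. Put $v=\tilde u_k+b$. On a smaller disc we can solve for $u$, and we find $u=v+\phi\kappa_k^\gamma(h(v)^\gamma+o(1))$ uniformly. By \eqref{sheark},
\[
\tilde g_k(v-b)-g_k(v)=g_k(u)-g_k(v)=\phi\kappa_k^{1+\gamma}\big(h'(v)h(v)^\gamma+o(1)\big).
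\]
The left side lies in the space of functions $\tilde e(v-b)+e(v)$, where $e$ and $\tilde e$ are branches of elements of $V$. This space has finite dimension, so it is closed and contains $h'h^\gamma$. Parts (i) and (iii) of Lemma \ref{lem:sheets} now contradict each other.
\end{proof}

\section{Case studies}\label{sec:cases}

\subsection{$q=2$ -- Ising model}

Here $\chi=1/d_1+1/d_2$ is always positive, and $\Gamma$ has type $A_{d_1+d_2-1}$. Corollary \ref{cor:poly} therefore applies to the two-matrix model with potentials of any degrees. The choice $P=a_1X_1+a_2X_2$ is the boundary field of \cite{COT,AZ}, and $P=X_1X_2$ is the alternating boundary of \cite{BC,BCE}. The corollary also covers every other periodic pattern, such as $P=X_1^2X_2X_1X_2^3$, as well as the commutator and the anticommutator of the two matrices.

\subsection{$q=3$ -- Three-state Potts model}

On triangulations we have $d=(2,2,2)$, and $\Gamma$ has type $D_4$ and order $192$. The three generators $s_{i1}$ fix $H$, so the entries of $H$ have degree at most $192/8=24$ over $\C(u)$, whatever the boundary condition. The resolvent of $a_1X_1+a_2X_2+a_3X_3$ is algebraic for all weights. More generally, take $n=3$ and
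\[
(a_i)_{jk}=z^{-1}\delta_{ij}\exp(h_i+J\delta_{ik}).
\]
Then $\tr\G(a)$ is, up to an additive constant, the partition function with boundary fields $h_i$ and a coupling $J$ between consecutive boundary spins. It is algebraic in $z$, $\mathrm e^{h_i}$, $\mathrm e^J$ and the bulk couplings.

Formula \eqref{gen} below holds for every $\chi$, which allows a comparison with \cite{ANW}. For $d=(2,2,2)$ it gives slopes of period six, namely $0,0,1,2,2,1$ when $|I|=1$ and $0,-2,-3,-2,0,1$ when $|I|=3$. These are the slopes of the six sheets listed in \cite[Appendix B]{ANW}.

The model remains algebraic when the maximal face degrees of the three colours are $(3,3,m)$ for any $m\geq3$, or $(3,4,4)$, $(3,4,5)$ or $(3,4,6)$. The last three have types $E_6$, $E_7$ and $E_8$. It is transcendental for $(3,4,7)$, $(3,5,5)$ and $(4,4,4)$. In particular, the fixed, mixed and free resolvents of the symmetric model on quadrangulations are all transcendental.

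\subsection{$q=4$ -- Four-state Potts model}

For $q\geq4$ we always have $\chi\leq0$. Equality holds only for $q=4$ on triangulations, where $\Gamma$ is the affine Weyl group of type $D_4$. Take scalar weights with $a_4=0$ and $a_1,a_2,a_3$ distinct and nonzero. The maps of Lemma \ref{lem:weyl} then act on the boundary data by
\[
H\mapsto H+\frac\alpha\Phi,\qquad\Phi\mapsto\Phi-\frac{x_{i1}-x_{i2}}{H-1/a_i}\quad(i=1,2,3).
\]
Up to normalisation, these are Okamoto's B\"acklund transformations of the sixth Painlev\'e equation \cite{Oka}, with singular points $1/a_1$, $1/a_2$, $1/a_3$ and $\infty$.

\section{Discussion}\label{sec:disc}

Proposition \ref{prop:system} extends the formula of \cite{ANW} to unequal potentials and to arbitrary matrix weights, with a proof that uses only the loop equations. Propositions \ref{prop:alg} and \ref{prop:trans} show that, with the couplings as variables, the following three properties are equivalent: the star is a Dynkin diagram; some resolvent $W_I$ is algebraic; every boundary condition has an algebraic partition function. For the colour-symmetric model with integer $q\geq3$, the only algebraic case is thus $q=3$ on triangulations.

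Some questions remain. When $\chi\leq0$, Remark \ref{rem:generic} does not exclude that exceptional unequal weights have an algebraic resolvent, and we have not proved that the partition function on the sphere is transcendental. When $\chi>0$, our proof does not produce the minimal polynomial of $\G(a)$. Finding it for three colours and scalar weights would give direct access to the boundary renormalisation group flows discussed in \cite{ANW}. Finally, our arguments concern integer $q$ and the topology of the disc. It would be interesting to know what replaces the action of $\Gamma$ for the non-integer models of \cite{KW}, and in higher genus.

\appendix

\section{Derivations of algebraic functions}

\begin{lem}\label{lem:der}
Let $\partial$ be a derivation of the field $\C$, and let $O$ be a connected open subset of the Riemann sphere. Then $\partial$ extends uniquely, with $\partial u=0$, to the field of meromorphic functions on $O$ that are algebraic over $\C(u)$. The extension commutes with restriction, preserves holomorphy, and acts coefficientwise on expansions at infinity. In particular, if $f$ is holomorphic near $|u|=r$ and both $f$ and $[f]_+$ are algebraic, then $\partial[f]_\pm=[\partial f]_\pm$.
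\end{lem}

\begin{proof}
The condition $\partial u=0$ defines $\partial$ on $\C(u)$. In characteristic zero a derivation extends to any algebraic extension. The extension is unique, even among derivations with values in a larger field, as one sees by differentiating a minimal polynomial. Uniqueness gives compatibility with restriction.

For a finite point $u_0\in O$, the map
\[
\sum_kf_k(u-u_0)^k\longmapsto\sum_k\big(\partial f_k-(k+1)f_{k+1}\,\partial u_0\big)(u-u_0)^k
\]
is a derivation of the field of formal Laurent series. It extends $\partial$ and annihilates $u$, so it agrees with our extension on algebraic functions. It creates no negative powers, so holomorphy at $u_0$ is preserved. At infinity, the same argument applies to $\sum_kf_ku^{-k}\mapsto\sum_k(\partial f_k)u^{-k}$.

For the last claim, $\partial[f]_+$ is holomorphic near the closed disc, while $\partial[f]_-$ is holomorphic near the closed exterior and vanishes at infinity. Their sum is $\partial f$.
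\end{proof}

\section{Sheets and their asymptotics}\label{app:sheets}

We prove Lemma \ref{lem:sheets}.

\subsection{Analytic continuation}

As $\varepsilon\to0$, Rouch\'e's theorem shows that $\varepsilon x_{i2},\dots,\varepsilon x_{id_i}$ converge, uniformly for $|u|<2r$, to the nonzero zeros of the unscaled polynomial $U_i'$. These zeros are distinct, so the $x_{ij}$ with $j\geq2$ are single-valued and holomorphic in the disc. The functions $W=\frac12(u-\sum_iR_i-\alpha)$ and $x_{i1}=W+R_i$ branch there only at the two zeros of $\alpha^2$. A loop around either zero acts on $(W,x)$ as $s_0$.

For $|u|\geq r$, the function $W$ is single-valued and continuation permutes the roots of each $E_i$. As $u\to\infty$, these roots are asymptotic to the $d_i$ values of $(u/t_{i,d_i})^{1/d_i}$. So they have finitely many branch points, their slopes vanish, and a large circle permutes them cyclically. Label them on $\Sigma$ so that $x_{i1}$ is the continuation of $W+R_i$ along a fixed path in $|u|\geq r$, and so that the large circle sends $x_{ij}$ to $x_{i,j+1}$, with $j$ taken modulo $d_i$.

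Let $Z$ be the set of all these branch points. In each of the two regions, continuation preserves the group generated by $u$, $W$ and the $x_{ij}$, and these functions solve monic equations with holomorphic coefficients. This proves part (i).

\subsection{Growth of the slopes}

Apply $s_0$ and then the cyclic shift to the tuple $(W,x)$, and repeat $k$ times. Both maps are linear in $(u,W,x)$ and both are realised by loops, so the result is again a continuation of $(W,x)$. Write its $W$-component as $w_k$ and its components of colour $i$ as $x_i(k),\dots,x_i(k+d_i-1)$. Then
\[
\alpha_k=u+(q-2)w_k-\sum_ix_i(k),\qquad w_{k+1}=w_k+\alpha_k,\qquad x_i(k+d_i)=x_i(k)+\alpha_k ,
\]
and $g_k=w_k+\sum_{i\in I}(x_i(k)-w_k)$ is a branch of $g_I$.

Put $[d]=1+\zeta+\dots+\zeta^{d-1}$ and $p_i=\sum_jx_{ij}\zeta^{j-1}$, and let $\mathcal A=\sum_k\alpha_k\zeta^k$. The last two recursions give
\[
\sum_kw_k\zeta^k=\frac{W+\zeta\mathcal A}{1-\zeta},\qquad\sum_kx_i(k)\zeta^k=\frac{p_i+\zeta^{d_i}\mathcal A}{1-\zeta^{d_i}} .
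\]
The first then gives $\mathcal A=\mathcal N/\Theta$, where
\[
\mathcal N=u+(q-2)W-\sum_i\frac{p_i}{[d_i]},\qquad\Theta=1+\zeta-\sum_i\theta_i,\qquad\theta_i=1-\frac1{[d_i]} .
\]
With $\Xi=\zeta-\sum_{i\in I}\theta_i$, we obtain a rational function of $\zeta$ with values in $V$:
\begin{equation}\label{gen}
\sum_{k\geq0}g_k\zeta^k=\frac{\mathcal N(\zeta)\,\Xi(\zeta)}{(1-\zeta)\,\Theta(\zeta)}+\frac{(1-|I|)W}{1-\zeta}+\sum_{i\in I}\frac{p_i}{1-\zeta^{d_i}} .
\end{equation}

To locate its poles, put $\nu=\zeta^{1/2}+\zeta^{-1/2}$. Each $\zeta^{-1/2}\theta_i$ is a ratio of consecutive Chebyshev polynomials of the second kind in $\nu/2$, and partial fractions give
\[
\zeta^{-1/2}\Theta=\psi(\nu):=\nu-\sum_i\sum_{j=1}^{d_i-1}\frac{(2/d_i)\sin^2(\pi j/d_i)}{\nu-2\cos(\pi j/d_i)} .
\]
The imaginary parts of $\psi(\nu)$ and $\nu$ have the same sign, and $\psi'>0$ on the real line. So all zeros of $\psi$ are real and simple. Moreover $\psi(2)=\Theta(1)=\chi$. Since the residues have a common sign, every pole of a $\theta_i$ is a simple pole of $\Theta$, and $\Xi/\Theta$ is regular there. It follows that all poles of \eqref{gen} on the unit circle, apart from $\zeta=1$, are simple. Poles inside the circle can only come from zeros of $\psi$ in $(2,\infty)$, which correspond to $0<\zeta<1$.

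Next, the function
\[
\theta_i/\zeta=1-\big(1+\zeta^{-1}+\dots+\zeta^{1-d_i}\big)^{-1}
\]
lies strictly between $1/2$ and $1$ for $0<\zeta<1$, and has negative derivative at $\zeta=1$. So $\Xi$ is positive on $(0,1)$ if $|I|=1$ and negative if $|I|\geq2$. It vanishes at most to first order at $\zeta=1$.

If $\chi<0$, then $\psi$ has exactly one zero in $(2,\infty)$. Hence \eqref{gen} has exactly one pole $\zeta_*$ in the open unit disc. It is simple, and $0<\zeta_*<1$. If $\chi=0$, there is no pole in the open disc, and $\Theta$ has a double zero at $\zeta_*=1$. Hence \eqref{gen} has a pole of order two or three there.

In both cases the pole at $\zeta_*$ dominates all others, so
\[
g_k=Ck^e\zeta_*^{-k}\,(h+o(1)),\qquad h=\mathcal N(\zeta_*),
\]
with $C\neq0$. Here $e=0$ if $\chi<0$, and $e\in\{1,2\}$ if $\chi=0$. The slope of $h$ is $1$, which proves part (ii).

\subsection{The limiting function}

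Suppose $\chi=0$. The roots of $E_i$ sum to $W-\beta_i$, so
\[
h=u-\chi W+\sum_i\beta_i/d_i=u+\sum_i\beta_i/d_i .
\]
For $\gamma<0$, the function $h'h^\gamma$ is unbounded at the zero of $h$.

Suppose $\chi<0$. Under $s_0$, the function $h$ changes by
\[
\Big(q-2-\sum_i\frac1{[d_i]}\Big)\Big|_{\zeta=\zeta_*}\,\alpha=(\zeta_*-1)\,\alpha ,
\]
where we used $\Theta(\zeta_*)=0$. Near a zero of $\alpha^2$, it is therefore the sum of a holomorphic function and $\frac12(1-\zeta_*)\alpha$. This zero is simple, so $|h'|$ tends to infinity there while $h$ stays bounded. Hence $h'h^\gamma$ is unbounded for $\gamma<0$. This proves part (iii). \qed

\end{document}
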